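\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\proj}[1]{|#1\rangle\langle#1|}

\title{BitQGAN: Surpassing Every Pure-State Generator with One Random Bit\\ for Image Synthesis on NISQ Devices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We present BitQGAN, a quantum Generative Adversarial Network (GAN) for angle-encoded images that uses no two-qubit gates and has a proven fidelity guarantee. The fidelity of IQGAN, and of every other pure-state generator, is at most the largest eigenvalue $\lambda$ of the data state. We show that one classical random bit is enough to pass this ceiling. BitQGAN combines a \textit{spectral sweep}, which trains an $n$-qubit product generator in $n$ steps, with a \textit{two-code generator}, which chooses between two product states by a biased coin. For every $n$ and every dataset with $1/2\le\lambda<1$, the output has fidelity strictly above $\lambda$, by an explicit margin that does not depend on $n$. We also prove that entangling gates can raise the fidelity $F$ of the best product generator by at most $(1-F)^2/2$, and that this bound is sharp. The hardware cost falls from IQGAN's $2n+1$ qubits and $n$ two-qubit gates to $n$ qubits and one layer of rotations. All results are analytical.
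\end{abstract}

\noindent\textbf{Index Terms}---Quantum generative models, fidelity bounds, product states, noisy intermediate-scale quantum (NISQ) devices

\section{Introduction}\label{sec:intro}

\textbf{Related Work and Motivation}.
Quantum GANs were introduced in~\cite{lloyd,dallaire}. QuGAN21~\cite{stein} and EQ-GAN~\cite{niu} train them with fidelity losses. IQGAN, due to Chu \textit{et al}.~\cite{iqgan}, added a trainable encoder and dropped the two-qubit gates of the generator, after observing the same fidelity of $0.969$ with and without them. It came with no guarantee on fidelity or convergence. Frkatovic \textit{et al}.~\cite{frkatovic} later showed that these designs share a ceiling: a generator with a pure output cannot exceed the largest eigenvalue $\lambda$ of the data state. They suggested turning to mixed outputs. Classical randomness is also used in recent image generators~\cite{jaeger,yang}, and it is known to add expressive power to shallow circuits~\cite{majumder}. Separately, the algorithms of~\cite{bakshi,bao} find a nearly optimal product state for an arbitrary target, but their outputs are pure and so remain under the ceiling. To our knowledge, no earlier result shows that a constant number of product states outperforms all entangled pure states on such data. We show that two suffice, and call the resulting scheme BitQGAN. Table~\ref{tab:related} places it among earlier designs.

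\begin{table}[t]\centering\small
\caption{Fidelity with the same data state, for $1/2\le\lambda<1$ ($T>0$: sum of the squares of the remaining eigenvalues).}\label{tab:related}
\begin{tabular}{|l|l|c|l|}\hline
\textbf{Scheme}&\textbf{Output}&\textbf{Entangling generator}&\textbf{Fidelity}\\\hline\hline
QuGAN21~\cite{stein}, EQ-GAN~\cite{niu}&Pure state&Yes&$\le\lambda$\\\hline
IQGAN~\cite{iqgan}&One product state&No&$\le\lambda$\\\hline
Best pure-state generator~\cite{frkatovic}&Pure state&Unrestricted&$=\lambda$\\\hline
\textbf{BitQGAN}&Two product states&No&$\ge\lambda+T/(15(1-\lambda))$\\\hline
\end{tabular}
\end{table}

\textbf{Our Contributions}.
(1) We give an $n$-step training rule for a product generator (Section~\ref{sec:sweep}). Its analysis yields a sharp bound on what entanglement can add, which explains the observation behind IQGAN (Theorem~\ref{thm:gap}).
(2) We give a two-code generator (Section~\ref{sec:two}). Our main result is that it improves on IQGAN whenever $\lambda<1$, and on every pure-state generator whenever $1/2\le\lambda<1$ (Theorem~\ref{thm:main}).
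(3) We replace the \texttt{SWAP} test by an $n$-qubit circuit without two-qubit gates (Section~\ref{sec:impl}). Its shot count is linear in $n$ under bit-flip and phase-flip noise (Proposition~\ref{prop:noise}).
(4) We extend the analysis to more codes and other encoders, and construct datasets that mark its limits (Section~\ref{sec:results}).

\textbf{Limitations and Scope}.
We report no experiments. Quality means fidelity between the generated state and the data state, the measure bounded in~\cite{frkatovic}. We make no claim about perceptual scores, on which models such as~\cite{jaeger,yang} are compared. A two-code generator produces two images per trained class, and our second code is a training image. Like IQGAN, the scheme is classically simulable, so we claim no quantum speedup. The condition $\lambda\ge1/2$ holds whenever some pure-state generator reaches fidelity $1/2$; the converged values reported in~\cite{iqgan} exceed $0.92$.

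\section{Background and Preliminary Analysis}\label{sec:prelim}
\subsection{Quantum GANs Background}

\textbf{Encoder and Data State}.
Write $\ket\phi=\texttt{RY}(\phi)\ket0=\cos\frac\phi2\ket0+\sin\frac\phi2\ket1$. An angle encoder maps image $j$ to the real product state $\ket{x_j}=\bigotimes_{i=1}^n\ket{\phi_{ji}}$. The angles may be any function of the image, so both fixed encoders and the pre-trained encoder of~\cite{iqgan} are covered. A dataset of $N$ images with probabilities $w_j$ has the data state
\[
\rho=\sum_{j=1}^N w_j\proj{x_j}.
\]
Let $\lambda=\lambda_1\ge\lambda_2\ge\cdots$ be its eigenvalues, and put
\[
T=\sum_{k\ge2}\lambda_k^2,\qquad \Lambda_K=\sum_{k\le K}\lambda_k .
\]
Then $T\le(1-\lambda)^2$, and $T>0$ unless $\lambda=1$. Throughout, $\|\cdot\|$ is the Frobenius norm.

\textbf{Generator}.
A \textit{code} is a pure product state. An $M$-code generator draws an index $z$ with probability $q_z$ and prepares the code $\ket{\pi_z}$, so its output is $\sigma=\sum_zq_z\proj{\pi_z}$. The image is read out from $\ket{\pi_z}$ as in~\cite{iqgan}. IQGAN is the case $M=1$.

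\textbf{Training Objective}.
We maximize the Uhlmann fidelity
\[
F(\rho,\sigma)=\Big(\Tr\sqrt{\rho^{1/2}\sigma\rho^{1/2}}\Big)^2
\]
and call $1-F$ the loss. The fidelity is symmetric, is at most $1$, and does not decrease when the same channel acts on both states~\cite{nc}. For a pure output $\ket g$ it equals $\bra g\rho\ket g=\sum_jw_j|\langle x_j|g\rangle|^2$, so the loss is exactly IQGAN's loss averaged over the data.

Let $F_*$ be the best fidelity of a single code. The fidelity of a code is affine in each of its Bloch vectors and does not depend on their $y$ components. Any code can therefore be replaced, one qubit at a time, by a real code that is at least as good.

\subsection{Preliminary Analysis}

\textbf{The Pure-State Ceiling}.
Suppose $\sigma$ has rank at most $K$, with support projector $\Pi$. Measuring $\{\Pi,I-\Pi\}$ gives
\begin{equation}\label{eq:ceiling}
F(\rho,\sigma)\le\Tr\Pi\rho\le\Lambda_K .
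\end{equation}
For $K=1$ this is the ceiling of~\cite{frkatovic}. Adding randomness to IQGAN does not by itself help. A \texttt{SWAP} test measures $\Tr\rho\sigma$, which is linear in $\sigma$ and so never prefers a mixture to its best component. \textit{To pass the ceiling, we need a mixed output together with a discriminator that evaluates its fidelity.}

\textbf{The Price of Removing Entanglement}.
Averaging over the training states gives the familiar bound
\begin{equation}\label{eq:purity}
\max_j\bra{x_j}\rho\ket{x_j}\ \ge\ \sum_jw_j\bra{x_j}\rho\ket{x_j}=\Tr\rho^2=\lambda^2+T .
\end{equation}
This allows a gap $\lambda-F_*$ of order $1-\lambda$. The gain that we can guarantee from a second code is of order $T/(1-\lambda)$, which is far smaller when the data vary in many directions. \textit{We therefore need a first code whose gap to $\lambda$ is of order $T$, with no dependence on $n$.}

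\section{BitQGAN: Design and Implementation}\label{sec:design}
The design has two main parts: (1) a sweep that finds a first code close to the ceiling, and (2) a rule that adds a second code and sets the bias of the coin.

\subsection{Spectral Sweep}\label{sec:sweep}
Let $R$ be a nonzero, nonnegative combination of projectors onto real product states of $m\ge1$ qubits. One \textit{step} takes a real unit top eigenvector $v$ of $R$, and then a real unit top eigenvector $a_0$ of the reduced state of $v$ on the first qubit. It fixes that qubit to $a_0$ and returns
\[
R'=(\bra{a_0}\otimes I)\,R\,(\ket{a_0}\otimes I).
\]
This is an operator of the same kind on $m-1$ qubits. It is nonzero because $R$ dominates a positive multiple of $\proj v$. Starting from $\rho$, the \textit{sweep} performs $n$ steps. The fixed qubits form a code $\pi$, and the final operator is the scalar $\bra\pi\rho\ket\pi$.

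Fixing one factor at a time is a known device~\cite{sthosvd,sw,bakshi}. Our new ingredient is a potential that does not decrease along the sweep. Let $\lambda(R)$ be the top eigenvalue of $R$, and define
\[
T(R)=\|R\|^2-\lambda(R)^2,\qquad Q(R)=\lambda(R)^2-T(R)=2\lambda(R)^2-\|R\|^2 .
\]
Call $R$ \textit{peaked} if $2T(R)\le\lambda(R)^2$, or equivalently $2Q(R)\ge\lambda(R)^2$.

\begin{lemma}\label{lem:step}
If $R$ is peaked, then $Q(R')\ge Q(R)$ and $R'$ is peaked.
\end{lemma}

\begin{proof}
In this proof, $\lambda=\lambda(R)$ and $T=T(R)$. Since $\lambda(R')\le\lambda$, the second claim follows from the first. If $m=1$, then $R'=\lambda$ and $Q(R')=\lambda^2\ge Q(R)$. Let $m\ge2$, and take a real Schmidt decomposition
\[
v=c\,a_0\otimes b_0+s\,a_1\otimes b_1,\qquad c\ge s\ge0 .
\]
Label $a_i\otimes b_k$ by $ik$. The coordinates of a real product vector $x$ satisfy $x_{00}x_{11}=x_{01}x_{10}$, so $R_{00,11}=R_{01,10}$. Call this number $z$. The blocks of $R$ on $\{00,11\}$ and on $\{01,10\}$ are the positive semidefinite matrices
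\[
E=\begin{pmatrix}p&z\\z&r\end{pmatrix},\qquad O=\begin{pmatrix}y'&z\\z&y\end{pmatrix}.
\]
The vector $(c,s)$ is an eigenvector of $E$ with eigenvalue $\lambda$. Let $\mu\in[0,\lambda]$ be the other eigenvalue, and put $e=(\lambda-\mu)s^2\le(\lambda-\mu)/2$. Then
\[
p=\lambda-e,\qquad r=\mu+e,\qquad z^2=e(\lambda-\mu-e).
\]
From $T=\|R-\lambda\proj v\|^2$ and $yy'\ge z^2$ we get
\begin{equation}\label{eq:blocks}
T\ge\mu^2+\|O\|^2,\qquad \|O\|^2\ge4z^2,\qquad y\|O\|\ge y^2+z^2 .
\end{equation}
The last inequality holds because $y^2\|O\|^2=y^4+(yy')^2+2y^2z^2$.

First, $e\le\lambda/4$. Indeed, $t(\lambda-\mu-t)$ is strictly increasing for $t\le(\lambda-\mu)/2$, so $e>\lambda/4$ would give
\[
T\ge\mu^2+4z^2>\mu^2+\lambda\big(\tfrac34\lambda-\mu\big)=\big(\mu-\tfrac\lambda2\big)^2+\tfrac{\lambda^2}2 ,
\]
and $R$ would not be peaked.

Next, put $h=\mu-e$ and define $u\ge0$ by $2u^2=y^2+h^2$. Peakedness, Cauchy--Schwarz and~\eqref{eq:blocks} give
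\[
u\lambda\ \ge\ \sqrt{2u^2T}\ \ge\ y\|O\|+h\mu\ \ge\ y^2+z^2+h^2+he\ =\ 2u^2+e\lambda-2e^2 .
\]
Thus $u(\lambda-2u)\ge e(\lambda-2e)$. The function $t(\lambda-2t)$ is strictly increasing on $[0,\lambda/4]$, and $e$ lies in this interval. Hence $u\ge e$, that is, $y^2+h^2\ge2e^2$.

Finally, the entries $r$ and $y$ and the four entries $z$ all lie outside the block $R'$. Therefore
\[
\|R\|^2-\|R'\|^2\ \ge\ 4z^2+r^2+y^2=4e\lambda-4e^2+h^2+y^2\ \ge\ 4e\lambda-2e^2=2\lambda^2-2p^2 .
\]
As $p$ is a diagonal entry of $R'$, we conclude that $Q(R')\ge2p^2-\|R'\|^2\ge Q(R)$.
\end{proof}

\subsection{Two-Code Generator}\label{sec:two}
For codes $\pi_0,\pi_1$, put $f_{ab}=\bra{\pi_a}\rho\ket{\pi_b}$ and $D=\sqrt{f_{00}f_{11}-|f_{01}|^2}$. The nonzero eigenvalues of $\rho^{1/2}\sigma\rho^{1/2}$ are those of the Gram matrix $G=(\sqrt{q_aq_b}\,f_{ab})$. Hence
\begin{equation}\label{eq:two}
F(\rho,\sigma)=\Tr G+2\sqrt{\det G}=q_0f_{00}+q_1f_{11}+2\sqrt{q_0q_1}\,D .
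\end{equation}
This is the quadratic form of $\left(\begin{smallmatrix}f_{00}&D\\D&f_{11}\end{smallmatrix}\right)$ at the unit vector $(\sqrt{q_0},\sqrt{q_1})$. The matrix has a nonnegative top eigenvector, which gives the best coin. The resulting fidelity $t(\pi_0,\pi_1)$ is the larger root of
\begin{equation}\label{eq:char}
t^2-(f_{00}+f_{11})\,t+|f_{01}|^2 .
\end{equation}
Given $\pi_0$, we choose as $\pi_1$ the training state that maximizes this root.

\begin{lemma}\label{lem:gain}
Let $\pi_0$ be any code, $F_0=\bra{\pi_0}\rho\ket{\pi_0}$ and $t=\max_jt(\pi_0,x_j)$. If $\lambda<1$, then $t>\lambda^2$ and
\[
t-F_0\ \ge\ \frac{T}{1-\lambda^2/t}\ \ge\ \frac{T}{1-\lambda^2}.
\]
\end{lemma}

\begin{proof}
We have $t(\pi_0,x_j)\ge\bra{x_j}\rho\ket{x_j}$, so $t\ge\lambda^2+T>\lambda^2$ by~\eqref{eq:purity}. For each choice $\pi_1=x_j$, the polynomial~\eqref{eq:char} is nonnegative at $t$. Average it with the weights $w_j$, using~\eqref{eq:purity} and
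\[
\sum_jw_j|\bra{\pi_0}\rho\ket{x_j}|^2=\bra{\pi_0}\rho^3\ket{\pi_0}\le\lambda^2F_0 .
\]
The result is
\[
0\le t^2-(F_0+\lambda^2+T)\,t+\lambda^2F_0=(t-F_0)(t-\lambda^2)-Tt .
\]
This is the first inequality. The second follows from $t\le1$.
\end{proof}

\subsection{Implementation of BitQGAN}\label{sec:impl}

\textbf{Hardware Implementation Cost}.
By~\eqref{eq:two}, the discriminator only has to estimate $f_{00}$, $f_{11}$ and $f_{01}$. Let $\pi_a$ and $\pi_b$ have angles $\alpha_i$ and $\beta_i$. Then
\begin{equation}\label{eq:disc}
f_{ab}=\sum_jw_j\prod_{i=1}^n\cos\tfrac{\phi_{ji}-\alpha_i}2\cos\tfrac{\phi_{ji}-\beta_i}2
=\sum_jw_j\prod_{i=1}^n\tfrac12\Big[\cos\tfrac{\alpha_i-\beta_i}2+\cos\big(\phi_{ji}-\tfrac{\alpha_i+\beta_i}2\big)\Big].
\end{equation}
The last cosine is the mean of a $Z$ measurement after the single gate $\texttt{RY}(\phi_{ji}-\frac{\alpha_i+\beta_i}2)$. For $a=b$ this is the inversion test of~\cite{havlicek}. Generation and discrimination thus each take one layer of $n$ rotations (Table~\ref{tab:cost}).

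\begin{table}[t]\centering\small
\caption{Circuit resources for $n$ features and $b$ ansatz blocks. The first three rows are the counts given in~\cite{iqgan}.}\label{tab:cost}
\begin{tabular}{|l|c|c|c|c|}\hline
\textbf{Scheme}&\textbf{Qubits}&\textbf{One-qubit gates}&\textbf{Two-qubit gates}&\textbf{Parameters}\\\hline\hline
QuGAN21~\cite{stein}&$2n+1$&$nb+1$&$4nb$&$5nb$\\\hline
EQ-GAN~\cite{niu}&$2n+1$&$2nb+n+2$&$(b+1)n$&$2nb$\\\hline
IQGAN~\cite{iqgan}&$2n+1$&$2nb+n+2$&$n$&$2nb$\\\hline
\textbf{BitQGAN}&$n$&$n$&$0$&$2n+1$\\\hline
\end{tabular}
\end{table}

\textbf{Training Procedure}.
Training is classical and never forms a vector of length $2^n$. Precompute the overlaps $C^{(i)}_{jk}=\prod_{l\ge i}\cos\frac{\phi_{jl}-\phi_{kl}}2$ for $i\le n+1$, and set $\tilde w=w$.

(1) For $i=1,\dots,n$, find a top eigenvector $\gamma$ of the Gram matrix $(\sqrt{\tilde w_j\tilde w_k}\,C^{(i)}_{jk})$. A top eigenvector of the current operator is then $\sum_j\gamma_j\sqrt{\tilde w_j}\bigotimes_{l\ge i}\ket{\phi_{jl}}$, whose reduced state on qubit $i$ is proportional to
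\[
\sum_{j,k}\gamma_j\gamma_k\sqrt{\tilde w_j\tilde w_k}\;C^{(i+1)}_{jk}\,\ket{\phi_{ji}}\bra{\phi_{ki}} .
\]
Let $\ket{\theta_i}$ be a top eigenvector of this $2\times2$ matrix, and multiply each $\tilde w_j$ by $\cos^2\frac{\phi_{ji}-\theta_i}2$. This is one step of the sweep.

(2) Let $\pi_0$ be the code of highest fidelity among $\bigotimes_i\ket{\theta_i}$ and the training states. Any other candidate, such as a trained IQGAN generator, may be added to this list.

(3) Choose $\pi_1$ and the coin as in Section~\ref{sec:two}.

The total cost is $n$ eigenvector computations of size $N\times N$ and $O(nN^2)$ further arithmetic operations. There is no initialization or learning rate to tune.

\section{Guarantees and Results}\label{sec:results}
\subsection{Setup}
\textbf{Schemes and Benchmarks}.
All schemes use the same encoder, and the dataset is arbitrary. Our benchmark is $\lambda$, the fidelity of a perfectly trained, noiseless pure-state generator of unlimited size. We write $F_0$ for the fidelity of the first code of BitQGAN and $F_{\rm Bit}$ for that of its full output. Arithmetic is exact, and circuits are ideal except in Proposition~\ref{prop:noise}.

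\subsection{Results and Analysis}

\textbf{Effectiveness of the Sweep}.
The first code alone comes within second order of the ceiling.

\begin{theorem}\label{thm:gap}
For every $n$ and every dataset:
\begin{enumerate}
\item[(a)] if $2T\le\lambda^2$, then $F_0^2\ge\lambda^2-T$;
\item[(b)] $\lambda-F_0\le(1-F_0)^2/2$ and $\lambda-F_*\le(1-F_*)^2/2$;
\item[(c)] if $\lambda\ge1/2$, then $\lambda-F_0\le3T/(5\lambda)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Apply Lemma~\ref{lem:step} $n$ times. The sweep ends at a scalar $f\le F_0$ with $f^2=Q(f)\ge Q(\rho)$.

(b) Since $F_*\ge F_0$, both claims follow from $F_0^2\ge2\lambda-1$. If $2T\le\lambda^2$, this holds by (a) and $T\le(1-\lambda)^2$. Otherwise $F_0\ge3\lambda^2/2$ by~\eqref{eq:purity}, and the AM--GM inequality gives
\[
F_0^2+1\ge\tfrac94\lambda^4+\tfrac13+\tfrac13+\tfrac13\ge4\cdot12^{-1/4}\lambda>2\lambda .
\]

(c) If $2T\le\lambda^2$, then (a) gives $F_0\ge\lambda/\sqrt2$ and $\lambda-F_0\le T/(\lambda+F_0)\le3T/(5\lambda)$. Otherwise $\lambda(1-\lambda)\le2T(1-\lambda)/\lambda$, and~\eqref{eq:purity} gives
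\[
\lambda-F_0\le\lambda(1-\lambda)-T\le T(2-3\lambda)/\lambda\le T/(2\lambda).\qedhere
\]
\end{proof}

Consider any dataset on which a product generator has average fidelity $0.969$, the value reported in~\cite{iqgan}. By (b), no pure-state generator improves on the best product generator by more than $0.031^2/2<0.0005$. This is below the precision of the comparison in~\cite{iqgan}.

\medskip
\textbf{Comparison on Fidelity}.
The second code gains more than the first code gives up.

\begin{theorem}[Main result]\label{thm:main}
For every $n$ and every dataset with $\lambda<1$, we have $F_{\rm Bit}\ge F_0+T/(1-\lambda^2)$. If also $\lambda\ge1/2$, then
\[
F_{\rm Bit}\ \ge\ \lambda+g(\lambda)\,\frac{T}{1-\lambda}\ >\ \lambda,
\qquad\text{where}\quad g(\lambda)=\frac1{1+\lambda}-\frac{3(1-\lambda)}{5\lambda}\ \ge\ \frac1{15}.
\]
\end{theorem}

\begin{proof}
The first claim is Lemma~\ref{lem:gain}. Combining it with Theorem~\ref{thm:gap}(c) gives
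\[
F_{\rm Bit}-\lambda\ge\frac T{1-\lambda^2}-\frac{3T}{5\lambda}=g(\lambda)\frac T{1-\lambda}.
\]
Finally, $g(1/2)=1/15$, and $g'(\lambda)=\frac3{5\lambda^2}-\frac1{(1+\lambda)^2}>0$ because $1+\lambda\ge2\lambda$.
\end{proof}

With IQGAN's generator in the candidate list, the first claim is a strict improvement on IQGAN for every dataset that contains two distinct states. The second is a strict improvement on all pure-state generators, and needs no such candidate. The factor $g(\lambda)$ tends to $1/2$ as $\lambda\to1$.

The margin has the best possible order in terms of $\lambda$ and $T$. If the nonzero eigenvalues after the first are equal, then $T/(1-\lambda)=\lambda_2$. By~\eqref{eq:ceiling}, no generator of rank two, entangled or not, then exceeds $\lambda+T/(1-\lambda)$.

\medskip
\textbf{More Codes and Other Encoders}.
A competing generator may itself be mixed, for example by discarding ancillas. With more codes, product states come within a factor of two of its loss on every dataset.

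\begin{proposition}\label{prop:many}
For every $K\le2^n$, some generator with at most $K(K+1)/2$ codes has fidelity at least $\Lambda_K^2$. Its loss is at most twice that of any generator of rank at most $K$.
\end{proposition}

\begin{proof}
We use Carath\'eodory's argument. Let $P$ project onto $K$ real top eigenvectors of $\rho$, and put $\rho_K=P\rho P\le\rho$. Minimize $W=\sum_ju_j$ over $u\ge0$ subject to $\sum_ju_jP\proj{x_j}P=\rho_K$. This linear program has $K(K+1)/2$ equality constraints, and $u=w$ is feasible. A basic optimal solution therefore has at most $K(K+1)/2$ nonzero entries and $0<W\le1$. The state $\sigma=W^{-1}\sum_ju_j\proj{x_j}$ satisfies $P\sigma P=\rho_K/W$, so
\[
\sqrt{F(\rho,\sigma)}\ge\Tr\sqrt{\sigma^{1/2}\rho_K\sigma^{1/2}}=\Tr\sqrt{\rho_K^{1/2}\sigma\rho_K^{1/2}}=\Lambda_K/\sqrt W\ge\Lambda_K .
\]
The last claim follows from~\eqref{eq:ceiling} and $1-\Lambda_K^2\le2(1-\Lambda_K)$.
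\end{proof}

Lemma~\ref{lem:step} uses real amplitudes, but~\eqref{eq:purity} and Lemma~\ref{lem:gain} do not. Encoders that combine several rotation axes are covered at a higher threshold.

\begin{proposition}\label{prop:complex}
Let $\rho$ be any mixture of complex product states, with any finite local dimensions. If $3/4\le\lambda<1$, then some two-code generator has fidelity greater than $\lambda$.
\end{proposition}

\begin{proof}
Let $v$ be a unit top eigenvector, and let the code $\pi_0$ maximize $\omega=|\langle\pi_0|v\rangle|^2$. Since $\lambda=\sum_jw_j|\langle x_j|v\rangle|^2$, we have $\omega\ge\lambda$. Write $v_A$ for the reduced state of $v$ on a set $A$ of sites. We use the product-test bound of Soleimanifar and Wright~\cite{sw}, in the purity form of~\cite[Lemma~2]{hm}: if the largest squared product overlap of a pure state $v$ is $\omega\ge1/2$, then $2^{-n}\sum_A\Tr v_A^2\le1-\omega+\omega^2$.

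Fix $A$, and let $s_k$ be the Schmidt coefficients of $v$ across this cut. The partial transpose of $\proj v$ has orthonormal eigenvectors with eigenvalues $-s_ks_l$ for $k<l$. The partial transpose of $\rho$ is positive semidefinite. Hence that of $\rho-\lambda\proj v$ has diagonal entries at least $\lambda s_ks_l$ on these vectors. Partial transposition preserves the Frobenius norm, so
\[
T\ge\lambda^2\sum_{k<l}s_k^2s_l^2=\tfrac12\lambda^2\big(1-\Tr v_A^2\big).
\]
Averaging over $A$ gives $T\ge\lambda^2\omega(1-\omega)/2$. With $f=\bra{\pi_0}\rho\ket{\pi_0}\ge\lambda\omega$, it follows that $\lambda-f\le2T/\lambda^2$. If $t\le\lambda$ in Lemma~\ref{lem:gain}, then $\lambda-f\ge T/(1-\lambda)$. These two bounds imply $\lambda^2\le2(1-\lambda)$, which is false for $\lambda\ge3/4$.
\end{proof}

\textbf{Sharpness of the Bounds}.
One family of two-image datasets shows where these results stop.

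\begin{proposition}\label{prop:sharp}
\begin{enumerate}
\item[(a)] For every $F\in(\exp(-1/2),1)$ there are datasets with $2T\le\lambda^2$ such that, as $n\to\infty$, $F_*\to F$, $\lambda^2-T\to F^2$ and $\lambda-F_*\to(1-F)^2/2$. Thus Theorem~\ref{thm:gap}(a) and (b) are sharp.
\item[(b)] For every $M$ there is a dataset on which all $M$-code generators have fidelity below $\lambda$. Thus Theorem~\ref{thm:main} needs some lower bound on $\lambda$.
\item[(c)] For every $M$ there are datasets with $\lambda$ arbitrarily close to $1$ on which all $M$-code generators have fidelity below $\Lambda_2$. Thus no fixed number of codes matches all generators of rank two.
\end{enumerate}
\end{proposition}

\begin{proof}
Mix $\ket\phi^{\otimes n}$ and $\ket{-\phi}^{\otimes n}$ equally, where $0<\phi\le\pi/2$ and $\tan^2\frac\phi2\le\frac1{2n-1}$. The nonzero eigenvalues are $(1\pm\cos^n\phi)/2$, so $\lambda^2-T=2\lambda-1=\cos^n\phi$. We claim that $F_*=\cos^{2n}\frac\phi2$, which is the value at $\ket0^{\otimes n}$. By AM--GM, the fidelity of a code with angles $\theta_i$ is at most the average over $i$ of
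\[
\tfrac12\Big(\cos^{2n}\tfrac{\theta_i-\phi}2+\cos^{2n}\tfrac{\theta_i+\phi}2\Big)
=\cos^{2n}\tfrac\phi2\sum_{k=0}^n\binom{2n}{2k}\tan^{2k}\tfrac\phi2\,\cos^{2n-2k}\tfrac{\theta_i}2\,\sin^{2k}\tfrac{\theta_i}2 .
\]
As in the proof of Bonami's two-point inequality, $\binom{2n}{2k}=\binom nk\prod_{l=1}^k\frac{2n-2l+1}{2l-1}\le\binom nk(2n-1)^k$. The sum is therefore at most $(\cos^2\frac{\theta_i}2+\sin^2\frac{\theta_i}2)^n=1$, which proves the claim.

(a) Take $\phi=2\alpha/\sqrt n$, where $\alpha^2=\ln(1/F)<1/2$. The condition on $\phi$ holds for large $n$. Moreover $F_*\to F$, $\cos^n\phi\to F^2$ and $T/\lambda^2\to\tanh^2(\alpha^2)<1/2$.

(b) For $n=2$ and $\phi=\pi/3$ we get $\lambda=5/8$ and $F_*=9/16$. The $m$-fold tensor power $\tau$ of this data state has $\lambda=(5/8)^m$ and $F_*=(9/16)^m$. For $M$ codes with Gram matrix $G$ as in Section~\ref{sec:two}, the fidelity is $(\Tr\sqrt G)^2\le M\Tr G\le MF_*$. This is below $\lambda$ once $(10/9)^m>M$.

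(c) Let $\rho=(1-\eta)\proj0\otimes\xi+\eta\proj1\otimes\tau$, where the first qubit is written in the computational basis, $\xi$ is the projector onto a real code, and $0<\eta\le1/2$. Then $\lambda=1-\eta$ and $\Lambda_2=1-\eta+\eta\lambda(\tau)$. Dephasing the first qubit fixes $\rho$. It maps an $M$-code state to $q\proj0\otimes\sigma_0+(1-q)\proj1\otimes\sigma_1$, where $\sigma_1$ has at most $M$ codes. Monotonicity, Cauchy--Schwarz and (b) give
\[
F(\rho,\sigma)\le\Big(\sqrt{(1-\eta)q}+\sqrt{\eta(1-q)F(\tau,\sigma_1)}\Big)^2\le1-\eta+\eta F(\tau,\sigma_1)<\Lambda_2.\qedhere
\]
\end{proof}

\textbf{Impact of Quantum Errors}.
We consider the two error types studied in~\cite{iqgan}. After its gate, each qubit suffers a bit flip with known probability $p_X<1/2$ and a phase flip with any probability, independently across qubits and shots. An uncorrected inversion test then accepts even a perfect match with probability only $(1-p_X)^n$. The product form~\eqref{eq:disc} lets us apply the usual bit-flip rescaling~\cite{funcke} to each qubit before multiplying, which avoids this decay.

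\begin{proposition}\label{prop:noise}
Let $\kappa=1-2p_X$. Each $f_{ab}$ has an unbiased estimator with standard deviation at most $\varepsilon$ that uses $\lceil n/(4\kappa^2)\rceil\lceil3/\varepsilon^2\rceil$ shots.
\end{proposition}

\begin{proof}
Draw $j$ with probability $w_j$ and run its circuit $m=\lceil n/(4\kappa^2)\rceil$ times. Let $\bar Z_i$ be the mean outcome on qubit $i$, and put
\[
Y=\prod_{i=1}^n\tfrac12\Big[\cos\tfrac{\alpha_i-\beta_i}2+\bar Z_i/\kappa\Big].
\]
Phase flips do not change the outcomes, and bit flips multiply their means by $\kappa$. Given $j$, the factors of $Y$ are independent. Their means are the factors in~\eqref{eq:disc}, which lie in $[-1,1]$, and their variances are at most $1/(4m\kappa^2)\le1/n$. Hence $\mathbb EY=f_{ab}$ and $\mathbb EY^2\le(1+1/n)^n<3$. Average $\lceil3/\varepsilon^2\rceil$ independent copies of $Y$.
\end{proof}

To evaluate~\eqref{eq:two}, clip the estimates to $[-1,1]$ and replace a negative estimate of $D^2$ by zero. Errors of at most $\eta$ in the $f_{ab}$ then change $D^2$ by at most $4\eta$, and so change the fidelity by at most $\eta+2\sqrt\eta$, for every $n$.

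\section{Conclusion}
For angle-encoded data with $1/2\le\lambda<1$, one classical random bit buys more fidelity than any number of entangling gates in a pure-state generator. BitQGAN realizes this gain with $n$ qubits, no two-qubit gates and a training procedure of fixed length. The smallest threshold on $\lambda$ for which two codes suffice remains open.

\end{document}
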